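# Glass formation and contact in fluid structure interactions with heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two incompressible Navier–Stokes–Fourier fluids with Vogel–Fulcher–Tammann viscosities, separated by a non-linear Koiter shell. Mitra and Schwarzacher constructed weak solutions up to the first geometric degeneracy, for initial temperatures uniformly above both Vogel temperatures. We remove both restrictions: weak solutions exist for all times and for every non-negative integrable initial temperature. Below its Vogel temperature a fluid has infinite viscosity and moves rigidly. The shell may touch itself, touch the wall or reach its focal set. The total energy never exceeds its initial value, and equals it at almost every time at which the shell is free of glass and contact. The main tool is a rigidity lemma, which gives compactness of the velocity without any bound on the stress in the glass.

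## 1. Introduction

This article concerns the heat exchanger model of Mitra and Schwarzacher [13], in which two heat conducting fluids fill a container and are separated by an elastic shell.

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain and $\Gamma=\mathbb R^2/\mathbb Z^2$. The reference shell is a $C^4$ embedding $\varphi:\Gamma\to\Omega$ which bounds a domain $\Omega^2_o\Subset\Omega$. Its outer normal is $\nu=\partial_1\varphi\times\partial_2\varphi/|\partial_1\varphi\times\partial_2\varphi|$. Put
$$\Lambda(y,s)=\varphi(y)+s\nu(y),\qquad J=\det\nabla\Lambda,\qquad Z(y,s)=\int_0^sJ(y,r)\,dr .$$
Fix $a_-<0<a_+$ such that $\Lambda$ maps $\Gamma\times(a_-,a_+)$ diffeomorphically into $\Omega$.

A displacement $\eta(t,y)$ defines
$$\varphi_\eta=\Lambda(\cdot,\eta),\qquad \Sigma(t)=\varphi_{\eta(t)}(\Gamma),\qquad \nu_\eta=\partial_1\varphi_\eta\times\partial_2\varphi_\eta .$$
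The inner fluid occupies the set $\Omega^2(t)$ of points of $\Omega\setminus\Sigma(t)$ around which $\varphi_{\eta(t)}$ has winding number one. The outer fluid occupies the remainder $\Omega^1(t)$ of $\Omega\setminus\Sigma(t)$. With $Du$ the symmetric gradient and $T_i=\mu_i(\theta)Du-p\,\mathbb I$, the equations are
$$\begin{aligned}
&\partial_tu+\operatorname{div}(u\otimes u)=\operatorname{div}T_i,\quad \operatorname{div}u=0&&\text{in }\Omega^i(t),\\
&c_i(\partial_t\theta+u\cdot\nabla\theta)-k_i\Delta\theta=\mu_i(\theta)|Du|^2&&\text{in }\Omega^i(t),\\
&\partial_t^2\eta+DK(\eta)=\big((T_1-T_2)\circ\varphi_\eta\big)\nu_\eta\cdot\nu,\quad u\circ\varphi_\eta=\partial_t\eta\,\nu&&\text{on }\Gamma,\\
&k_i\nabla\theta_i\cdot\nu_\eta/|\nu_\eta|=\lambda(\theta_1-\theta_2)&&\text{on }\Sigma(t).
\end{aligned}\tag{1.1}$$
On $\partial\Omega$ the velocity and the heat flux vanish. The initial values of $(u,\theta,\eta,\partial_t\eta)$ are $(u^0,\theta^0,\eta^0,\eta^0_1)$. Here $c_i,k_i>0$, $K$ is the Koiter energy of Section 2.1, and $\lambda\in[0,\infty]$. The value $\lambda=\infty$ means that the temperature and the heat flux are continuous across the shell.

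The viscosities follow the Vogel–Fulcher–Tammann law, continued by its limit value:
$$\mu_i(\theta)=\mu_0^i\,e^{\beta_i/(\theta-\gamma_i)}\ \text{ for }\theta>\gamma_i,\qquad \mu_i(\theta)=+\infty\ \text{ for }\theta\le\gamma_i .\tag{1.2}$$
The constants $\mu_0^i,\beta_i,\gamma_i$ are positive, and we set $\gamma_*=\max(\gamma_1,\gamma_2)$.

The main theorem of [13] assumes $\operatorname{ess\,inf}\theta^0>\gamma_*$, so that the viscosities stay bounded. It gives a weak solution until $\eta$ reaches $a_\pm$ or the bending energy degenerates. We allow every $\theta^0\ge0$ and construct solutions on $(0,\infty)$.

### 1.1. Definition of a weak solution and main result

We regard $u$ as a single field on $\Omega$, extended by zero outside. The functions $c,k,\gamma,\mu$ equal $c_i,k_i,\gamma_i,\mu_i(\theta)$ on $\Omega^i(t)$. Gradients of $\theta$ are taken off the shell, and $\theta_1,\theta_2$ denote its two traces. For $t<0$ we set $(u,\theta,\eta)=(0,\theta^0,\eta^0)$. We use the convention $\infty\cdot0=0$.

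**Definition 1.1.** The *contact set* $\mathcal C$ consists of the points $(t,\varphi_{\eta(t)}(y))$ for which one of the following holds:

- $J(y,\eta(t,y))=0$;
- $\varphi_{\eta(t)}(y)\in\partial\Omega$;
- $\varphi_{\eta(t)}(y)=\varphi_{\eta(t)}(y')$ for some $y'\ne y$.

A point $(t,x)\in\mathbb R\times\overline\Omega$ is *molten* if, for some $\sigma>0$, we have $\theta\ge\gamma+\sigma$ a.e. in a neighbourhood of it. If $\lambda=\infty$ and $x\in\Sigma(t)$, we require $\theta\ge\gamma_*+\sigma$ instead. The *glass* $\mathcal G$ is the set of points which are not molten. We put $\mathcal S=\mathcal C\cup\mathcal G$.

These sets are closed; for $\mathcal C$ see Section 2.2.

A field $\psi$ is *normal* on $\mathcal U\subset\Gamma\times\mathbb R$ if $\psi(\Lambda(y,s))$ is parallel to $\nu(y)$ for all $(y,s)\in\mathcal U$. A solenoidal field $\psi\in C^1([0,\infty);C^2(\overline\Omega))$ with compact support in $[0,\infty)\times\Omega$ is *admissible* if, for some $\delta>0$:

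- $\psi(t)$ is normal on $\{|s-\eta(t,y)|<\delta\}$ for every $t$;
- $D\psi=0$ within distance $\delta$ of $\mathcal S$.

Finally, let
$$\mathbb E_{\rm mech}=\tfrac12\|u\|_{L^2}^2+\tfrac12\|\partial_t\eta\|_{L^2}^2+K(\eta),\qquad \mathbb E_{\rm tot}=\mathbb E_{\rm mech}+\int_\Omega c\,\theta .$$
A superscript $0$ denotes the value for the data.

**Definition 1.2.** A triplet $(u,\theta,\eta)$ is a *global weak solution* if the following hold.

(i) *Regularity.*

- $u\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;W_0^{1,2}(\Omega))$ and $\operatorname{div}u=0$.
- $\eta\in L^\infty(0,\infty;W^{1,4})\cap W^{1,\infty}(0,\infty;L^2)$ and $Z(\cdot,\eta)\in L^\infty(0,\infty;W^{2,2})$. Moreover $\eta(0)=\eta^0$, $J(\cdot,\eta)\ge0$ and $\Sigma(t)\subset\overline\Omega$.
- $0\le\theta\in L^\infty(0,\infty;L^1)$, and $\nabla(1+\theta)^\kappa\in L^2((0,\infty)\times\Omega)$ for $0<\kappa<\frac12$.
- On compact subsets of $([0,\infty)\times\overline\Omega)\setminus\mathcal C$ we have $\theta\in L^q$ for $q<\frac53$ and $\nabla\theta\in L^q$ for $q<\frac54$.

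(ii) *Coupling.* We have $u\circ\varphi_\eta=\partial_t\eta\,\nu$ a.e. on $\{J(\cdot,\eta)>0\}$. If $\lambda=\infty$, then $\theta_1=\theta_2$ on $\Sigma\setminus\mathcal C$.

(iii) *Momentum balance.* For every admissible $\psi$, with $b=(\psi\circ\varphi_\eta)\cdot\nu$,
$$\begin{aligned}\mathcal M(\psi):={}&\int_0^\infty\!\!\int_\Omega\big(\mu Du:D\psi-u\cdot\partial_t\psi-u\otimes u:\nabla\psi\big)+\int_0^\infty\!\Big(\langle DK(\eta),b\rangle-\int_\Gamma\partial_t\eta\,\partial_tb\Big)\\&-\int_\Omega u^0\cdot\psi(0)-\int_\Gamma\eta_1^0\,b(0)=0 .\end{aligned}\tag{1.3}$$

(iv) *Heat and entropy inequalities.* Let $h\in C^2([0,\infty))$ be concave and non-decreasing, with $h''$ bounded. Let $0\le\phi_1,\phi_2\in C_c^1([0,\infty)\times\overline\Omega)$, and put $\phi=\phi_i$ on $\Omega^i$. Assume either that both $\phi_i$ vanish near $\mathcal C$, or that $h'$ has compact support and $\phi_1=\phi_2$ near $\mathcal C$. Then
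$$\begin{aligned}\mathcal H(h,\phi):={}&\int_0^\infty\!\!\int_\Omega\Big(k\nabla h(\theta)\cdot\nabla\phi-c\,h(\theta)(\partial_t\phi+u\cdot\nabla\phi)+\big(kh''(\theta)|\nabla\theta|^2-\mu|Du|^2h'(\theta)\big)\phi\Big)\\&+\lambda\int_0^\infty\!\!\int_{\Sigma(t)\setminus\mathcal C(t)}(\theta_1-\theta_2)\big(h'(\theta_1)\phi_1-h'(\theta_2)\phi_2\big)-\int_\Omega c\,h(\theta^0)\phi(0)\ge0 .\end{aligned}\tag{1.4}$$
For $\lambda=\infty$ we take $\phi_1=\phi_2$ and omit the surface integral.

(v) *Energy.* For a.e. $t>0$,
$$\mathbb E_{\rm mech}(t)+\int_0^t\!\!\int_\Omega\mu|Du|^2\le\mathbb E^0_{\rm mech},\qquad \mathbb E_{\rm tot}(t)\le\mathbb E_{\rm tot}^0 .\tag{1.5}$$

**Remark 1.3 (The motion of the glass).** By (1.5), $Du=0$ a.e. on $\{\theta\le\gamma\}$. Test fields which equal a rigid motion near a floating piece of glass express the balance of its linear and angular momentum. All terms of (1.3) make sense: $\mu$ is bounded on the support of $D\psi$, and the integrand of $\langle DK(\eta),b\rangle$ vanishes near $\mathcal S$ by Lemma 2.3.

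**Remark 1.4 (Glass cannot be avoided).** Let $\lambda>0$, and let the system start at rest with $\eta^0=0$. Take constant initial temperatures with $\gamma_1<\theta_1^0<\gamma_2<\theta^0_2$ and $c$-weighted mean below $\gamma_2$. Both fluids start molten. The solution of (1.1) stays at rest and its temperature tends to the mean, so the inner fluid vitrifies in finite time.

**Theorem 1.5.** *Let $\lambda\in[0,\infty]$, $u^0\in L^2(\Omega)$, $\eta^0_1\in L^2(\Gamma)$ and $0\le\theta^0\in L^1(\Omega)$. Let $\eta^0\in W^{2,2}(\Gamma)$ take values in $(a_-,a_+)$. Then (1.1)–(1.2) has a global weak solution with the following properties.*

*(a) For $t>0$ the glass differs from $\{\theta\le\gamma\}$ by a space-time null set. A point $(0,x)$ with $x\in\Omega$ is molten as soon as $\theta^0$ satisfies the bound of Definition 1.1 near $x$. Moreover $\theta\ge\operatorname{ess\,inf}\theta^0$.*

*(b) $\mathbb E_{\rm tot}(t)=\mathbb E^0_{\rm tot}$ for a.e. $t$ with $\Sigma(t)\cap\mathcal S(t)=\emptyset$.*

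*(c) Near every $(t,y)$ with $(t,\varphi_{\eta(t)}(y))\notin\mathcal S$, we have $\eta\in L^2(W^{2+\sigma,2})$ and $\partial_t\eta\in L^2(W^{\sigma,2})$ for all $\sigma<\frac12$.*

*(d) Let $\operatorname{ess\,inf}\theta^0>\gamma_*$, and let $T_F\in(0,\infty]$ be the first time at which $\eta$ takes one of the values $a_\pm$. Then $\mathcal G=\emptyset$, and (1.3) holds for all solenoidal $\psi\in C_c^\infty([0,T_F)\times\Omega)$ with $\psi\circ\varphi_\eta$ parallel to $\nu$.*

Under the hypothesis of (d) we have $\mathcal S(t)=\emptyset$ for $t<T_F$, and we recover the existence theorem of [13] on $[0,T_F)$. The solution now continues beyond $T_F$.

**Remark 1.6 (What is not proved).** We do not prove the total energy equality at times when the shell carries glass or contact, since we cannot exclude that energy concentrates on $\Sigma\cap\mathcal S$. Glass away from the shell causes no such loss. Admissible fields vanish near $\Sigma\cap\mathcal S$, apart from translations of flat parts of the shell. Hence the reaction forces there are not specified, and no rebound law is imposed.

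### 1.2. Novelty and significance

If $\theta^0$ is not uniformly above $\gamma_*$, the system becomes a free boundary problem. Rigid pieces may appear, move, merge and melt. Their shape is a sublevel set of a temperature with an $L^1$ heat source, and we have no bound on the stress inside them. To our knowledge, existence under the law (1.2) was not known even for a single fluid in a fixed three-dimensional container.

The known existence theorems for the non-linear Koiter shell [2, 12, 13, 14] stop at the first degeneracy. Our compactness argument for the velocity uses no test field near the shell or the glass. It therefore handles vitrification and contact together.

### 1.3. Ideas and strategy

*The molten region is open.* We have no continuity of the temperature. However, its approximations are supersolutions, and De Giorgi's iteration turns convergence in measure into uniform lower bounds. This also shows that almost every point with $\theta>\gamma$ is molten.

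*Time oscillations are rigid.* Test fields supported in the melt control the velocity only up to an irrotational field. So the difference $v$ of two limit points of $u_n(t)$ satisfies $\operatorname{curl}v=0$ in the melt and $Dv=0$ in the glass. Since the viscosity blows up at least like $(\theta-\gamma)^{-2}$, the vorticity of $v$ cannot jump at the boundary of the glass. Together with the no-slip condition this forces $v=0$.

*The bending term is semilinear.* In the variable $\zeta=Z(\cdot,\eta)$, which measures the swept volume, the first variation of $K$ is affine in the second derivatives. Weak convergence is then enough for the momentum balance.

*One approximation layer suffices.* On each time step we solve an ordinary differential equation in a space of fields which are normal near the shell. All artificial energy losses are turned into heat, as in [13].

### 1.4. Bibliographical remarks

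Weak solutions for fluids and Koiter shells go back to Lengeler and Růžička [9], from whom we take the extension along normal lines. The non-linear shell was treated by Muha and Schwarzacher [14], and the proof of Theorem 1.5(c) follows their difference quotient argument. Casanova, Grandmont and Hillairet [4] continued solutions through contact for a linear beam in two dimensions. Our treatment of test fields at contact is in their spirit.

Rigid bodies of given shape were obtained as limits of large viscosity in [16, 7], with test fields that are rigid near the bodies. Convection with change of phase and a solid at rest was studied by DiBenedetto and O'Leary [6]. The temperature estimates are those of [1, 3], and pairing an entropy inequality with the total energy follows [8]. For local bounds with solenoidal drifts see [15]. That interior test fields leave only a harmonic gradient uncontrolled underlies Wolf's local pressure [18]. That the no-slip condition suppresses fast potential oscillations is known for acoustic waves [5].

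### 1.5. The structure of the paper

Section 2 collects the geometric tools and proves the rigidity lemma. Section 3 constructs the approximations, and Section 4 proves their compactness. Section 5 passes to the limit. The Appendix proves parts (c) and (d) of the theorem.

## 2. The Koiter energy, local geometry and key lemmas

### 2.1. The Koiter energy in the volume variable

Let $J_0=J(\cdot,0)$. As in [13, 14],
$$K(\eta)=\frac12\int_{\{J(\cdot,\eta)>0\}}\big(\mathcal A_mG:G+\mathcal A_bR:R\big)\,dy,$$
$$G_{ij}=\partial_i\varphi_\eta\cdot\partial_j\varphi_\eta-\partial_i\varphi\cdot\partial_j\varphi,\qquad R_{ij}=J_0^{-1}\partial_{ij}\varphi_\eta\cdot\nu_\eta-\partial_{ij}\varphi\cdot\nu .$$
The tensors $\mathcal A_m,\mathcal A_b$ are positive multiples of the elasticity tensor. We use only that they are $C^1$, symmetric, and positive definite on symmetric matrices. The domain of integration is all of $\Gamma$ unless the shell reaches its focal set $\{J=0\}$.

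We have $\nu\cdot\nu_\eta=J(\cdot,\eta)$, and $\nu_\eta$ is affine in $\nabla\eta$. Hence
$$G=\nabla\eta\otimes\nabla\eta+G_0(y,\eta),\qquad R=J_0^{-1}J(y,\eta)\nabla^2\eta+P(y,\eta,\nabla\eta).\tag{2.1}$$
Here $G_0$ and $P$ are polynomials with $C^1$ coefficients, and $P$ is at most quadratic in $\nabla\eta$. The function $J$ is a polynomial in $s$ of degree at most two, with $C^2$ coefficients. Differentiating $\zeta=Z(\cdot,\eta)$ twice therefore gives
$$R=J_0^{-1}\nabla^2\zeta+Q(y,\eta,\nabla\eta),\tag{2.2}$$
where $Q$ is a polynomial with continuous coefficients, at most quadratic in $\nabla\eta$.

**Lemma 2.1.** *(i) If $\eta\in C^2(\Gamma)$, $|\eta|\le\operatorname{diam}\Omega$ and $J(\cdot,\eta)>0$, then*
$$\|\nabla\eta\|_{L^4}^4+\|\nabla^2\zeta\|_{L^2}^2\le C(1+K(\eta)).$$

*(ii) Where $J(\cdot,\eta)>0$, the integrand of $\langle DK(\eta),f/J(\cdot,\eta)\rangle$ has the form*
$$M:\nabla^2f+N_1\cdot\nabla f+N_0f,\qquad M=J_0^{-1}\mathcal A_bR.\tag{2.3}$$
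*The quantities $N_0,N_1$ are affine in $\nabla^2\zeta$. Their coefficients are polynomial in $\nabla\eta$ and continuous in $(y,\eta)$ on $\{J>0\}$.*

*Proof.* Part (i) follows from (2.1) and (2.2). For (ii), the variation $b=f/J$ of $\eta$ is the variation $f$ of $\zeta$. By (2.2), the variation of $R$ is $J_0^{-1}\nabla^2f$ plus the variation of $Q$. The variations of $Q$ and $G$ contain only $\eta,\nabla\eta,f$ and $\nabla f$. ∎

### 2.2. Boxes, traces and embeddings

Let $\eta$ be as in Definition 1.2(i). Then $\eta$ is continuous. Divide $\Gamma$ into $N^2$ equal squares. By Morrey's inequality, the squared diameters of their images under $\varphi_\eta$ sum to at most $C\|\nabla\varphi_\eta\|_{L^4}^2$. Hence $\mathcal H^2(\Sigma(t))<\infty$, and in particular the shell has zero volume.

A *box* is a product $\mathsf T\times\mathsf B\times\mathsf I$ of a bounded open time interval, an open square in $\Gamma$ and an interval $\mathsf I=(s_0-3\rho,s_0+3\rho)$, such that:

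- $\Lambda$ is a diffeomorphism with $J>0$ near $\overline{\mathsf B}\times\overline{\mathsf I}$;
- $|\eta-s_0|<\rho$ on $\overline{\mathsf T}\times\overline{\mathsf B}$.

A box is *free* if $\Lambda(\overline{\mathsf B}\times\overline{\mathsf I})\subset\Omega$ and no other part of the shell enters it. Precisely, for some $\delta>0$ and all $t\in\overline{\mathsf T}$, a point $\Lambda(y,s)$ with $|s-\eta(t,y)|<\delta$ lies in $\Lambda(\overline{\mathsf B}\times\overline{\mathsf I})$ only if $y\in\overline{\mathsf B}$. Both notions are stable under uniformly small changes of $\eta$.

By the inverse function theorem, each point of the graph of $\eta$ with $J>0$ lies in arbitrarily small boxes. If the corresponding shell point is not in $\mathcal C$, it has positive distance from the compact remainder of the shell, so small boxes are free. Conversely, a free box contains no contact point. Thus $\mathcal C$ is closed.

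On a box, $\eta\in L^\infty(\mathsf T;W^{2,2}(\mathsf B))$. Each of the two half boxes $\{\pm(s-\eta)>0\}$ can be flattened by a map which is affine in $s$ and has Jacobian bounded above and below. Since $\nabla\eta\in L^p$ for all $p<\infty$, this map takes $W^{1,2}$ into $W^{1,q}$ for every $q<2$. On half boxes we thus have
$$\|w\|_{L^p}\le C_p\|w\|_{W^{1,2}}\qquad(p<6).\tag{2.4}$$
The constant depends on $\eta$ only through its $W^{2,2}(\mathsf B)$ norm. Traces are defined by absolute continuity in $s$.

**Lemma 2.2.** *On a box, let $\eta_n\to\eta$ uniformly and $w_n\to w$ in $L^q$, where $q>1$. Assume that $\partial_sw_n$ is bounded in $L^q(\{s>\eta_n\})$. Then the traces of $w_n$ from above converge to that of $w$ in $L^q(\mathsf T\times\mathsf B)$. The same holds from below.*

*Proof.* The trace of $w_n$ differs from the average $\delta^{-1}\int_{\eta_n}^{\eta_n+\delta}w_n\,ds$ by at most $C\delta^{1-1/q}$ in $L^q$, and likewise for $w$. For fixed $\delta$ these averages converge. ∎

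We also use the following standard fact. If $0\le a_n\to a\in[0,\infty]$ a.e. and $V_n\rightharpoonup V$ in $L^1_{\rm loc}$, then
$$\int a|V|^2\le\liminf_n\int a_n|V_n|^2 .\tag{2.5}$$
It follows by truncating $a$ and applying Egorov's theorem.

### 2.3. Normal fields and solenoidal extension

**Lemma 2.3.** *Let $\psi\in C_c^2(\Omega)$ be solenoidal, and normal on an open set $\mathcal U$.*

*(i) The flux $F\psi=J\,(\psi\circ\Lambda)\cdot\nu$ is locally independent of $s$ in $\mathcal U$.*

*(ii) Let $(y_0,s_0)\in\mathcal U$, and let $D\psi=0$ near $\Lambda(y_0,s_0)$. Then $\psi$ is constant near that point, and either this constant is zero or $\nu$ is constant near $y_0$. For every $\tilde\eta$ whose graph is near $(y_0,s_0)$, the integrand of $\langle DK(\tilde\eta),(\psi\circ\varphi_{\tilde\eta})\cdot\nu\rangle$ vanishes near $y_0$.*

*Proof.* (i) Where $J\ne0$ we have $0=J\,(\operatorname{div}\psi)\circ\Lambda=\partial_sF\psi$. Since $J(y,\cdot)$ has at most two zeros, the claim follows by continuity.

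(ii) Locally $\psi=a+\omega\times x$. Differentiating $(\psi\circ\Lambda)\times\nu=0$ in $s$ shows that $\omega$ is parallel to $\nu(y)$ for all $y$ near $y_0$. If $\omega\ne0$, the reference surface contains an open piece of a plane orthogonal to $\omega$, on which $a+\omega\times x$ is parallel to $\omega$. This is impossible, so $\psi=a$.

If $a\ne0$, then $\nu=\pm a/|a|$ near $y_0$. There the shell test function is constant, and the energy density does not change when a constant is added to $\tilde\eta$. ∎

For a field $W=(W',W_3)$ in the coordinates $(y,s)$, let
$$\mathcal PW=(J^{-1}\nabla\Lambda\,W)\circ\Lambda^{-1}$$
be its Piola transform. It preserves solenoidality and $C^2$ regularity.

Consider a box with $\mathsf B=\mathsf B_1\times\mathsf B_2$. Fix $\varrho_l\in C_c^\infty(\mathsf B_l)$ with integral one, and $\vartheta\in C_c^\infty(\mathsf I)$ with $\vartheta=1$ on $|s-s_0|\le2\rho$. For $f$ with compact support in $\mathsf B$, put $\bar f(y_2)=\int f\,dy_1$ and
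$$\Pi f=f-\varrho_1\varrho_2\int_{\mathsf B}f,\qquad \mathcal Bf=\Big(\int_{-\infty}^{y_1}(f-\varrho_1\bar f),\ \varrho_1\int_{-\infty}^{y_2}\Big(\bar f-\varrho_2\int_{\mathsf B}f\Big)\Big),$$
$$Ef=\mathcal P\big(-\vartheta'\,\mathcal Bf,\ \vartheta\,\Pi f\big).$$
Since $\operatorname{div}\mathcal Bf=\Pi f$, the field $Ef$ is solenoidal. It has compact support in $\Lambda(\mathsf B\times\mathsf I)$, and it is $C^2$ if $f$ is. If the box is free, then $Ef$ is normal near the whole shell, with flux $\Pi f$.

The operator $E$ and its adjoint consist of multiplications, integrations and a change of variables. So, for $f$ supported in a fixed compact set,
$$\|Ef\|_{W^{l,2}}\le C\|f\|_{W^{l,2}}\quad(l=0,1),\qquad\Big|\int v\cdot Ef\Big|\le C\|v\|_{W^{1,2}}\|f\|_{W^{-1,2}} .\tag{2.6}$$

### 2.4. A rigidity lemma

**Lemma 2.4.** *Let $\Sigma\subset\overline\Omega$ be compact with $\mathcal H^2(\Sigma)<\infty$, and let $0\le g\in W^{1,2}_{\rm loc}(\Omega\setminus\Sigma)$. Let $v\in W_0^{1,2}(\Omega;\mathbb R^3)$ be solenoidal and satisfy*
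$$\operatorname{curl}v=0\text{ a.e. on }\{g>0\},\qquad Dv=0\text{ a.e. on }\{g=0\},\qquad\int_{\{g>0\}}\frac{|Dv|^2}{g^2}<\infty .$$
*Then $v=0$.*

*Proof. Step 1: the vorticity is locally constant off $\Sigma$.* Put
$$A_{ij}=\tfrac12(\partial_jv_i-\partial_iv_j),\qquad D_{ij}=\tfrac12(\partial_jv_i+\partial_iv_j).$$
In distributions, $\partial_lA_{ij}=\partial_jD_{il}-\partial_iD_{jl}$. Thus
$$\int A_{ij}\,\partial_l\xi=\int(D_{il}\,\partial_j\xi-D_{jl}\,\partial_i\xi)\qquad\text{for all }\xi\in W_0^{1,2}(\Omega).$$
Take $\xi=\phi\,(1-g/\varepsilon)_+$ with $\phi\in C_c^\infty(\Omega\setminus\Sigma)$ and $\varepsilon<1$. We have $A=0$ a.e. on $\{g>0\}$ and $\nabla g=0$ a.e. on $\{g=0\}$. So the left side equals $\int A_{ij}\partial_l\phi$ for every $\varepsilon$. The right side is bounded by
$$C_\phi\int_{\{0<g<\varepsilon\}\cap\operatorname{supp}\phi}\frac{|Dv|}{g}\,(1+|\nabla g|).$$
The integrand is integrable, so this tends to zero with $\varepsilon$.

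Hence $\omega=\operatorname{curl}v$ equals a constant $\omega_j$ on each component $U_j$ of $\Omega\setminus\Sigma$. If $\omega_j\ne0$, then $g=0$ a.e. on $U_j$, and $v$ is a rigid motion there.

*Step 2: all $\omega_j$ vanish.* Let $\pi_1,\pi_2,\pi_3$ be the coordinate projections, and put $p_j=\sum_l|\pi_lU_j|$. The number of components which meet a line is at most the number of points of $\Sigma\cup\partial\Omega$ on that line. Eilenberg's inequality [11, Theorem 7.7] states that $\int^*\#(S\cap\pi_l^{-1}(z))\,dz\le C\mathcal H^2(S)$ for every set $S\subset\mathbb R^3$. Therefore $\sum_jp_j<\infty$.

Suppose that $\omega_1\neq0$, and let $r$ be the rigid motion which equals $v$ on $U_1$. Put $\xi_\varepsilon=(1-|v-r|/\varepsilon)_+$. Since $v\in W_0^{1,2}$, the field $\omega$ is orthogonal to the gradient of every function in $W^{1,2}(\Omega)$. Applying this to $\xi_\varepsilon\,\omega_1\cdot x$ gives
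$$\int_\Omega\xi_\varepsilon\,\omega\cdot\omega_1=-\int_\Omega(\omega_1\cdot x)\,\omega\cdot\nabla\xi_\varepsilon .\tag{2.7}$$
As $\varepsilon\to0$, the left side tends to $|\omega_1|^2\,|\{v=r\}|>0$.

We show that the right side tends to zero. Only components with $\omega_j\ne0$ contribute. On such a component put $d_j=\omega_j-\omega_1$. Then
$$v-r=a_j+\tfrac12d_j\times x,\qquad(\omega\cdot\nabla)(v-r)=\tfrac12d_j\times\omega_1 .$$
So there is no contribution if $d_j=0$. Otherwise $U_j\cap\{|v-r|<\varepsilon\}$ lies in a circular tube of radius $\rho_j=2\varepsilon/|d_j|$, and on this set $|\omega\cdot\nabla\xi_\varepsilon|\le|\omega_1|/\rho_j$.

The part of the tube in $\Omega$ has volume at most $C\rho_j^2$. Its part in $U_j$ also has volume at most $C\rho_jp_j$, because lines in one of the coordinate directions meet the tube in segments of length at most $C\rho_j$. The right side of (2.7) is therefore bounded by $C\sum_j\min(\rho_j,p_j)$. This tends to zero by dominated convergence, a contradiction.

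Thus $\int|\nabla v|^2=\int(|\operatorname{curl}v|^2+|\operatorname{div}v|^2)=0$. ∎

## 3. The approximation layer

### 3.1. A countable family of test fields

Let $\mathcal U\subset\Gamma\times\mathbb R$ be a finite union of rational open cubes, and $\mathcal O\subset\mathbb R^3$ a finite, possibly empty, union of rational open balls. Let $\mathcal X(\mathcal U,\mathcal O)$ be the space of solenoidal $\psi\in C_c^2(\Omega)$ which are normal on $\mathcal U$ and satisfy $D\psi=0$ on $\mathcal O$.

Choose a countable $C^2$-dense subset of each of these spaces. For each rational ball $B\Subset\Omega$, add the curls of a countable dense subset of $C_c^\infty(B;\mathbb R^3)$. Enumerate all these fields as $\psi_1,\psi_2,\dots$.

Enumerate also the rational products $\mathsf B\times\mathsf I$ near whose closure $\Lambda$ is a diffeomorphism into $\Omega$ with $J>0$. Let $E_j$ be the corresponding extension operators. Fix $\chi_j\in C_c^\infty(\mathsf B)$ equal to one on the concentric square of half the size.

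### 3.2. The iterative construction

For large $n$ put
$$\tau=n^{-4},\qquad t_m=m\tau,\qquad\lambda_n=\min(\lambda,n).$$
Choose smooth $\eta_n^0\to\eta^0$ in $W^{2,2}(\Gamma)$. Set $\theta_n^0=\min(\theta^0,n)$ at the points which $\eta^0$ and $\eta_n^0$ assign to the same fluid. At the remaining points set $\theta^0_n=\gamma_*+1+\operatorname{ess\,inf}\theta^0$. For $t<0$ let $(u_n,\theta_n,\eta_n)=(0,\theta_n^0,\eta_n^0)$. Write $\zeta_n=Z(\cdot,\eta_n)$.

The viscosity is truncated and delayed:
$$\mu_n(t,x)=\min\big\{n,\ \mu_i(\theta_n(t-\tau,x))\big\}\qquad\text{if }x\in\Omega_n^i(t-\tau).$$

Suppose that the approximation is known up to time $t_m$. Suppose also that $\eta_n(t_m)\in C^2$ describes an embedded shell in $\Omega$ with $J>0$. We continue it to $t_{m+1}$ in four steps.

*Step 1: the space.* Let $\mathcal U_m=\{|s-\eta_n(t_m,y)|<1/n\}$. Consider the fields
$$\psi_j,\qquad E_j(\chi_j^2\zeta_n(t_m)),\qquad E_j(\chi_j^2\zeta_n(t_{m-1}))\qquad(j\le n).$$
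Let $X_m$ be the span of those among them which are normal on $\mathcal U_m$. For $\psi\in X_m$, the flux $F\psi$ is a $C^2$ function of $y$ by Lemma 2.3. We write
$$b_\psi=(\psi\circ\varphi_{\eta_n})\cdot\nu=F\psi/J(\cdot,\eta_n).$$

*Step 2: projection.* Project $(u_n,\partial_t\eta_n)(t_m-)$ orthogonally in $L^2(\Omega)\times L^2(\Gamma)$ onto $\{(\psi,b_\psi):\psi\in X_m\}$. For $m=0$, project $(u^0,\eta_1^0)$. Add to $\theta_n$ the non-negative constant which turns the lost kinetic energy into heat.

*Step 3: motion.* Starting from the projected data, find $u_n(t)\in X_m$ and $\eta_n$ such that $\partial_t\zeta_n=Fu_n$ and, for all $\psi\in X_m$,
$$\begin{aligned}&\int_\Omega\big((\partial_tu_n+u_n\cdot\nabla u_n)\cdot\psi+\mu_nDu_n:D\psi\big)+\int_\Gamma\partial_t^2\eta_n\,b_\psi\\&\qquad+\langle DK(\eta_n),b_\psi\rangle+\frac1n\int_\Gamma\nabla^2Fu_n:\nabla^2F\psi=0 .\end{aligned}\tag{3.1}$$

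*Step 4: heat.* Solve the heat equations of (1.1) in $\Omega_n^i(t)$, with velocity $u_n$, transmission coefficient $\lambda_n$ and source
$$\mu_n|Du_n|^2+\frac1{n|\Omega|}\int_\Gamma|\nabla^2\partial_t\zeta_n|^2 .$$

**Proposition 3.1.** *For large $n$ the construction is well defined on $[0,\infty)$. The total energy is constant in time, and its value tends to $\mathbb E_{\rm tot}^0$ as $n\to\infty$. Moreover*
$$\mathbb E_{{\rm mech},n}(t)+\int_0^t\Big(\int_\Omega\mu_n|Du_n|^2+\frac1n\int_\Gamma|\nabla^2\partial_t\zeta_n|^2\Big)\le\mathbb E_{\rm mech}^0+o(1),\tag{3.2}$$
$$|\eta_n(t,y)-\eta_n(t',y')|\le C\big(|t-t'|^{1/3}+|y-y'|^{1/2}\big).\tag{3.3}$$

*Proof.* Put $U=\int_{t_m}^tu_n\in X_m$, so that $\zeta_n=\zeta_n(t_m)+FU$. As long as $J>0$ on the shell, $\eta_n\in C^2$ is a smooth function of $U$. Then (3.1) is a second order equation for $U$ in a finite-dimensional space. Its mass matrix is positive definite, and $\mu_n$ is a known bounded function. So it has a local Carathéodory solution.

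While the graph of $\eta_n$ stays in $\mathcal U_m$, we have $\partial_t\varphi_{\eta_n}=u_n\circ\varphi_{\eta_n}$. The shell is thus transported by a flow of volume preserving $C^2$ diffeomorphisms of $\Omega$. It remains embedded in $\Omega$, and $|\eta_n|\le\operatorname{diam}\Omega$.

The choice $\psi=u_n$ in (3.1) gives the mechanical energy identity, and hence (3.2). By Lemma 2.1, $\|\nabla\eta_n\|_{L^4}+\|\partial_t\eta_n\|_{L^2}\le C$, with $C$ independent of $n$ and $m$. Morrey's inequality and averaging over discs of radius $|t-t'|^{2/3}$ now give (3.3).

For large $n$ we have $C\tau^{1/3}<1/(2n)$. So the graph cannot leave $\mathcal U_m$ during the step. Nor can it reach $\{J=0\}$. Indeed, if $J(y,s)=0$ for some $(y,s)\in\mathcal U_m$, then $F\psi(y)=0$ for all $\psi\in X_m$, and $\eta_n(\cdot,y)$ does not move. The solution therefore exists up to $t_{m+1}$.

In Lagrangian coordinates, Step 4 is a linear parabolic problem on two fixed $C^2$ domains, with bounded coefficients and a bounded source. By Lions' theorem [10] it has a unique solution in $L^2(W^{1,2})\cap W^{1,2}((W^{1,2})^*)$. Testing with $1$ shows that all mechanical losses reappear as heat. ∎

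### 3.3. Identities and uniform bounds

Let $\mathcal M_n$ and $\mathcal H_n$ be the expressions (1.3) and (1.4) formed with $u_n,\theta_n,\eta_n,\mu_n,\lambda_n$ and $\theta_n^0$.

Let $\psi$ be Lipschitz in time with compact support, and let $\psi(t)\in X_m$ for $t\in[t_m,t_{m+1}]$. Integrate (3.1) by parts in time. The terms at the times $t_m>0$ cancel by Step 2. With (3.2) we obtain
$$|\mathcal M_n(\psi)|\le Cn^{-1/2}\|F\psi\|_{L^2(0,\infty;W^{2,2})} .\tag{3.4}$$

Next let $h'$ be Lipschitz and piecewise $C^1$, where $h$ may be different in the two fluids. Testing Step 4 with $h'(\theta_n)\phi$, for $\phi\ge0$, gives
$$\mathcal H_n(h,\phi)\ge0\ \text{ if }h'\ge0,\qquad\mathcal H_n(h,\phi)\le0\ \text{ if }h'\le0 .\tag{3.5}$$
Indeed, $\mathcal H_n$ equals the contribution of the artificial source and of the jumps in Step 2. By (3.2) and the energy balance, this contribution is also bounded by $C\|h'\|_\infty\|\phi\|_\infty$.

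Take $h=\frac12(\ell-\theta)_+^2$ with $\ell=\operatorname{ess\,inf}\theta^0$, and let $\phi$ depend on time only. Since $(\theta_1-\theta_2)(h'(\theta_1)-h'(\theta_2))\ge0$, we get
$$\theta_n\ge\operatorname{ess\,inf}\theta^0\ge0 .\tag{3.6}$$
Thus $\theta_n$ is bounded in $L^\infty(L^1)$. The concave choice $h=(1+\theta)^{2\kappa}$, with $0<\kappa<\frac12$, then yields
$$\int_0^\infty\!\!\int_\Omega|\nabla(1+\theta_n)^\kappa|^2+\lambda_n\int_0^\infty\!\!\int_{\Sigma_n}(\theta_{1,n}-\theta_{2,n})\big(h'(\theta_{2,n})-h'(\theta_{1,n})\big)\le C_\kappa .\tag{3.7}$$

Finally, by (3.2) and Korn's identity, $u_n$ is bounded in $L^\infty(L^2)\cap L^2(W_0^{1,2})$, and hence in $L^{10/3}$. By Lemma 2.1, $\zeta_n$ is bounded in $L^\infty(W^{2,2})$.

## 4. Compactness

We pass to subsequences without relabelling. By (3.3), $\eta_n\to\eta$ locally uniformly. Moreover $u_n\rightharpoonup u$ weakly in the spaces above. The limits have the regularity required in Definition 1.2(i), and boxes now refer to the limit $\eta$.

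On every box, interpolation gives
$$\eta_n\to\eta\text{ in }C(\overline{\mathsf T};W^{1,p}(\mathsf B))\ \text{ for all }p<\infty,\qquad\nabla^2\zeta_n\overset*\rightharpoonup\nabla^2\zeta\text{ in }L^\infty(L^2).\tag{4.1}$$
The winding number is stable under uniform convergence. So every compact subset of the space-time domain $\Omega^i$ lies in $\Omega_n^i$ for large $n$.

### 4.1. Compactness of the temperature

**Lemma 4.1.** *There is a function $\theta$ as in Definition 1.2(i) such that $\theta_n\to\theta$ and $\mu_n\to\mu$ a.e. On compact subsets of $([0,\infty)\times\overline\Omega)\setminus\mathcal C$ we have $\theta_n\to\theta$ in $L^q$ for $q<\frac53$, and $\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^q$ for $q<\frac54$. On free boxes the two traces converge in $L^q$ for $q<\frac54$.*

*Proof.* Such a compact set is covered by finitely many free boxes, interior cylinders and cylinders at the wall. On these, (2.4) holds uniformly in $n$. By (3.7) and the $L^\infty(L^1)$ bound, $(1+\theta_n)^\kappa$ is bounded there in $L^\infty(L^2)\cap L^2(L^p)$ for $p<6$. Hence it is bounded in $L^q$ for $q<\frac{10}3$. Taking $\kappa$ close to $\frac12$ gives the asserted bound for $\theta_n$. The bound for
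$$\nabla\theta_n=\kappa^{-1}(1+\theta_n)^{1-\kappa}\nabla(1+\theta_n)^\kappa$$
follows from Hölder's inequality.

On an interior cylinder off the shell, $\theta_nu_n$ is bounded in $L^1$. The heat equation therefore bounds $\theta_n$ in $BV$ in time, with values in $W^{-3,2}$. Since $\theta_n$ is also bounded in $L^1(W^{1,1})$, it is compact in $L^1$ by the Aubin–Lions–Simon lemma [17]. The shell is a null set, so $\theta_n\to\theta$ a.e. Vitali's theorem and Lemma 2.2 give the remaining convergences of $\theta_n$.

The delayed functions $\theta_n(\cdot-\tau)$ also converge in $L^1_{\rm loc}$ off the shell. Since $\mu_i:[0,\infty)\to(0,\infty]$ is continuous, $\mu_n\to\mu$ a.e. along a subsequence. ∎

By (2.5) and (3.2), it follows that $\int_0^\infty\!\int_\Omega\mu|Du|^2<\infty$.

### 4.2. Lower bounds for the temperature

For $t_0<t_1\le t_0+r^2$ write
$$Q=(t_0-r^2,t_1)\times B_r(x_0),\qquad Q'=(t_0-r^2/4,t_1)\times B_{r/2}(x_0).$$

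**Lemma 4.2.** *(i) For $L>0$ and $0<\sigma<\ell$ there is $\varepsilon>0$ with the following property. Suppose that $Q$ lies in one fluid of the $n$-th approximation, that $\theta_n\ge\ell$ on $Q\cap\{t<0\}$, and that*
$$\int_Q|u_n|^{10/3}\le Lr^{5/3},\qquad|Q\cap\{\theta_n<\ell\}|\le\varepsilon r^5 .$$
*Then $\theta_n\ge\ell-\sigma$ a.e. on $Q'$.*

*(ii) The same holds for large $n$ if $Q$ lies in the image of a free box. In this case $\varepsilon$ may also depend on the box and on $r$, but not on $n$ or $t_1$. If $\lambda<\infty$, the level $\ell$ may be different in the two fluids.*

*Proof.* In (i) we may assume $r=1$, by parabolic scaling. Let $Q_j$ be cylinders with top time $t_1$ which decrease geometrically from $Q$ to $Q'$. Let $\xi_j$ be cut-offs which equal one on $Q_{j+1}$ and vanish near the parabolic boundary of $Q_j$. Put
$$\ell_j=\ell-\sigma+2^{-j}\sigma,\qquad w_j=(\ell_j-\theta_n)_+,\qquad A_j=Q_j\cap\{\theta_n<\ell_j\}.$$
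Use (3.5) with $h=\frac12(\ell_j-\theta)_+^2$ and $\phi=\xi_j^2$, cut off at an arbitrary time. The initial term vanishes by assumption. Since $0\le w_j\le\ell$, we obtain
$$\sup_t\int(w_j\xi_j)^2+\iint|\nabla(w_j\xi_j)|^2\le C4^j\iint_{A_j}(1+|u_n|)+I_j .$$
Here $I_j$ is the transmission term, which is absent in (i).

In (ii), $I_j$ is a positive multiple of
$$\lambda_n\iint_{\Sigma_n}(\theta_{1,n}-\theta_{2,n})(w_{1,j}-w_{2,j})\xi_j^2 ,$$
integrated up to the chosen time. For equal levels this is non-positive, which covers $\lambda=\infty$. For $\lambda<\infty$, (3.6) bounds it by $C\iint_{\Sigma_n}(w_{1,j}+w_{2,j})\xi_j^2$. Integrating in $s$ over the two half boxes gives
$$\begin{aligned}I_j&\le C\iint(1+|\nabla\eta_n|)\,|\partial_s(w_j\xi_j^2)|\\&\le\frac12\iint|\nabla(w_j\xi_j)|^2+C4^j\iint_{A_j}(1+|\nabla\eta_n|^2).\end{aligned}$$

Both $u_n$ and $|\nabla\eta_n|^2$ are bounded in $L^{10/3}$. After absorption, the energy of $w_j\xi_j$ is thus at most $C4^j|A_j|^{7/10}$. By $\|w\|_{L^3}^3\le\|w\|_{L^2}\|w\|_{L^4}^2$ and (2.4),
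$$(2^{-j-1}\sigma)^3|A_{j+1}|\le\iint(w_j\xi_j)^3\le C8^j|A_j|^{21/20}.$$
Hence $|A_{j+1}|\le C\,64^j|A_j|^{21/20}$. This implies $|A_j|\to0$ if $|A_0|$ is small enough. ∎

**Proposition 4.3.** *Theorem 1.5(a) holds. Moreover, every point of $([0,\infty)\times\Omega)\setminus\mathcal S$ has a neighbourhood on which $\mu_n$ is bounded, uniformly for large $n$.*

*Proof.* Let a point outside $\mathcal S$ be molten with margin $\sigma\le1$. Take a small cylinder $Q$ around it, and let $\ell=\gamma+\sigma/2$. At a shell point with $\lambda=\infty$, let $\ell=\gamma_*+\sigma/2$ instead. By Lemma 4.1, $|Q\cap\{\theta_n<\ell\}|\to0$. By the choice of $\theta_n^0$, we have $\theta_n\ge\ell$ on $Q\cap\{t<0\}$. Lemma 4.2 gives $\theta_n\ge\gamma+\sigma/4$ on $Q'$ for large $n$. This bounds $\mu_n$ on a slightly smaller cylinder.

Next suppose only that $\theta^0$ satisfies the bound near $x$. Take $t_0=0$ and $t_1$ so small that $|Q\cap\{t>0\}|\le\varepsilon r^5$. Lemma 4.2 applies again, and shows that $(0,x)$ is molten.

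Finally let $\mathfrak m$ be a weak-$*$ limit of the measures $|u_n|^{10/3}\,dx\,dt$. Let $Q_r$ denote the full parabolic cylinder centred at a point $z$. Consider the points $z$ off the shell, at positive times, with $\theta(z)>\gamma$. By the differentiation theorem for the parabolic metric, almost every such point satisfies
$$\mathfrak m(\overline Q_r)=O(r^5),\qquad|Q_r\cap\{\theta\le\ell\}|=o(r^5)$$
for a rational $\ell\in(\gamma,\theta(z))$. Take $\varepsilon$ from Lemma 4.2(i) with $L=1$ and $\sigma=(\ell-\gamma)/2$. For a small fixed $r$, its hypotheses hold for all large $n$. Thus $z$ is molten.

Conversely, $\theta>\gamma$ at almost every molten point. The lower bound for $\theta$ follows from (3.6). ∎

### 4.3. Compactness of the velocities

**Proposition 4.4.** *For every $T<\infty$ we have $u_n\to u$ in $L^2((0,T)\times\Omega)$. On every box, $\partial_t\eta_n\to\partial_t\eta$ in $L^2$ and $u\circ\varphi_\eta=\partial_t\eta\,\nu$.*

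*Proof.* Let $\mathsf T\Subset(0,\infty)$ be a rational interval and $B\Subset\Omega$ a rational ball, such that $\overline{\mathsf T}\times\overline B$ avoids $\Sigma\cup\mathcal G$. Let $\psi$ be one of the curls chosen for $B$. For large $n$, the field $\psi$ vanishes near the shell and belongs to $X_m$ on all steps which meet $\mathsf T$.

By Step 2, the function $t\mapsto\int u_n\cdot\psi$ has no jumps. By (3.1) and Proposition 4.3, it is bounded in $W^{1,2}(\mathsf T)$. So it converges uniformly, and its limit equals $\int u\cdot\psi$ a.e. There are only countably many such triples $(\mathsf T,B,\psi)$.

Put $g=\min\{1,(\theta(t)-\gamma)_+\}$. For a.e. $t$ the following statements hold together.

1. $\mu_n(t)\to\mu(t)$ a.e. in $\Omega$, and $\int\mu(t)|Du(t)|^2<\infty$.
2. $g\in W^{1,2}_{\rm loc}(\Omega\setminus\Sigma(t))$.
3. Almost every point of $\{g>0\}$ lies in the open set $O=\Omega\setminus(\Sigma(t)\cup\mathcal G(t))$.
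4. $\int u_n(t)\cdot\psi\to\int u(t)\cdot\psi$ for all chosen curls belonging to balls $B\Subset O$.

Fix such a $t$, and write $d_n(t)=\int\mu_n(t)|Du_n(t)|^2$. Take any subsequence along which $d_n(t)$ is bounded. A further subsequence of $u_n(t)$ converges weakly in $W_0^{1,2}$, and strongly in $L^2$, to some $\tilde u$.

Let $v=\tilde u-u(t)$. By statement 1 and (2.5), $\int\mu(t)|Dv|^2<\infty$. The law (1.2) gives $\mu(t)\ge c_0g^{-2}$ for some $c_0>0$. So $Dv=0$ a.e. on $\{g=0\}$, and $\int_{\{g>0\}}|Dv|^2/g^2<\infty$. By statement 4, $\operatorname{curl}v=0$ in $O$, and hence a.e. on $\{g>0\}$. Lemma 2.4 yields $v=0$.

Consequently, for every $L$ and a.e. $t$,
$$\mathbf 1_{\{d_n(t)\le L\}}\|u_n(t)-u(t)\|_{L^2}\to0 .$$
The norms are uniformly bounded, and $|\{d_n>L\}|\le C/L$ by (3.2). Dominated convergence gives
$$\limsup_n\int_0^T\|u_n-u\|_{L^2}^2\le C/L .$$
Let $L\to\infty$. The assertions on boxes follow from Lemma 2.2, applied to $u_n\circ\Lambda$. ∎

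By interpolation, $u_n\otimes u_n\to u\otimes u$ in $L^1(0,T;L^2(\Omega))$.

## 5. Passage to the limit and proof of Theorem 1.5

### 5.1. The momentum balance

Let $\psi$ be admissible. Since $\eta$ is continuous and $\mathcal S$ is closed, every time has a neighbourhood on which there is a fixed pair $(\mathcal U,\mathcal O)$ such that:

- $\mathcal U$ contains the graph of $\eta(t)$;
- $\mathcal O$ contains $\mathcal S(t)$;
- $\psi(t)\in\mathcal X(\mathcal U,\mathcal O)$.

For such a pair, $\mathcal M$ is continuous in the norm of $C^1(C^2)$. By a partition of unity in time and density, it suffices to treat $\psi=\alpha(t)\psi_j$. Here $\psi_j\in\mathcal X(\mathcal U,\mathcal O)$, and $\alpha$ is supported in the neighbourhood in question.

For large $n$, we have $\psi_j\in X_m$ on all steps which meet $\operatorname{supp}\alpha$. The flux $f=F\psi$ does not depend on $n$. So $\mathcal M_n(\psi)\to0$ by (3.4).

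The fluid inertia terms converge by Proposition 4.4. On the support of $D\psi$, the viscosities are uniformly bounded and converge a.e. Hence the viscous term converges as well.

It remains to treat the shell terms. Near parameters $(t,y)$ with $(t,\varphi_{\eta(t)}(y))\in\mathcal S$, Lemma 2.3(ii) applies. There the Koiter integrand vanishes and $b$ is independent of $n$, so the weak convergence of $\partial_t\eta_n$ suffices.

The remaining parameters are covered by finitely many boxes. On a box, $b=f/J(\cdot,\eta_n)$ and
$$\partial_tb=\frac{\partial_tf}{J}-\frac{f\,\partial_sJ}{J^2}\,\partial_t\eta_n .\tag{5.1}$$
The inertia term therefore converges by Proposition 4.4. By (2.2), (2.3) and (4.1),
$$M(\eta_n)\rightharpoonup M(\eta)\ \text{ in }L^2,\qquad N_l(\eta_n)\rightharpoonup N_l(\eta)\ \text{ in }L^p\ \text{ for }p<2 .\tag{5.2}$$
So the Koiter term converges. The initial terms converge because $\eta^0_n\to\eta^0$ uniformly. This proves (1.3).

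Now take a free box whose closure, mapped by $\Lambda$, avoids $\mathcal S$. For smooth $f$ with compact support in $\mathsf T\times\mathsf B$, the field $Ef$ is admissible. By mollification and (2.6),
$$\mathcal M(Ef)=0\quad\text{for all }f\in L^\infty(W^{2,2})\cap W^{1,\infty}(L^2)\text{ with compact support in }\mathsf T\times\mathsf B.\tag{5.3}$$
The corresponding shell test function is $b=\Pi f/J(\cdot,\eta)$.

### 5.2. Compactness of the shell energy

**Lemma 5.1.** *Near every $(t,y)$ with $t>0$ and $(t,\varphi_{\eta(t)}(y))\notin\mathcal S$, we have $\nabla^2\zeta_n\to\nabla^2\zeta$ in $L^2$.*

*Proof.* Choose a box as in (5.3) from the list of Section 3.1, with $\chi=\chi_j=1$ near $y$. Let $0\le\alpha\in C_c^1(\mathsf T\cap(0,\infty))$.

Let $\tilde\zeta_n$ be affine on each $[t_m,t_{m+1}]$, with $\tilde\zeta_n(t_{m+1})=\zeta_n(t_m)$. Then $\partial_t\tilde\zeta_n$ is bounded in $L^\infty(L^2)$. By (3.2),
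$$\sup_t\|\tilde\zeta_n-\zeta_n\|_{W^{2,2}}\le C\sqrt{n\tau}\to0 .$$

Put $f_n=\alpha\chi^2\tilde\zeta_n$ and $f=\alpha\chi^2\zeta$. By the choice of $X_m$, the field $Ef_n$ may be used in (3.4) for large $n$. Thus
$$\mathcal M_n(Ef_n)\to0=\mathcal M(Ef).$$
We have $f_n\to f$ in $L^\infty(W^{1,p})$ for all $p<\infty$, and $\partial_tf_n\rightharpoonup\partial_tf$ in $L^2$. Use (2.6), Propositions 4.3 and 4.4, (5.1) and (5.2). They show that every term of $\mathcal M_n(Ef_n)$ converges to its counterpart in $\mathcal M(Ef)$, with the possible exception of $\iint M(\eta_n):\nabla^2\Pi f_n$. Therefore this term converges too.

Up to terms which converge strongly in $L^2$, its two factors are $J_0^{-2}\mathcal A_b\nabla^2\zeta_n$ and $\alpha\chi^2\nabla^2\zeta_n$. It follows that
$$\iint\alpha\chi^2J_0^{-2}\mathcal A_b\nabla^2\zeta_n:\nabla^2\zeta_n\to\iint\alpha\chi^2J_0^{-2}\mathcal A_b\nabla^2\zeta:\nabla^2\zeta .$$
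Since $\mathcal A_b$ is positive definite, the weak convergence is strong. ∎

### 5.3. The heat and entropy inequalities

Let $h$ and $\phi$ be as in Definition 1.2(iv). By (3.5), it suffices to show that $\limsup_n\mathcal H_n(h,\phi)\le\mathcal H(h,\phi)$.

Consider first the terms with $h(\theta_n)$ and $\nabla h(\theta_n)$. If $\phi$ vanishes near $\mathcal C$, they converge by Lemma 4.1. If $h'$ has compact support, they converge because $h(\theta_n)$ is bounded and converges a.e., while $\nabla h(\theta_n)$ is bounded in $L^2$ by (3.7). The initial term converges by construction.

The terms $kh''|\nabla\theta_n|^2\phi$ and $-\mu_n|Du_n|^2h'\phi$ are non-positive. They are upper semicontinuous by (2.5).

Write the integrand of the transmission term as
$$(\theta_1-\theta_2)\big(h'(\theta_1)-h'(\theta_2)\big)\phi_1+(\theta_1-\theta_2)h'(\theta_2)(\phi_1-\phi_2).$$
On free boxes the traces converge in $L^q$ for some $q>1$. The area elements $|\nu_{\eta_n}|$ converge in every $L^p$ with $p<\infty$, by (4.1). The second summand is supported away from $\mathcal C$, so its integral converges. The first is non-positive. We discard its part over the contact parameters and apply Fatou's lemma to the rest.

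If $\lambda=\infty$, the second summand is absent and we discard the first entirely. In this case (3.7) and Fatou's lemma give $\theta_1=\theta_2$ on $\Sigma\setminus\mathcal C$. Together with Proposition 4.4, this proves (ii) and (iv) of Definition 1.2.

### 5.4. Energy balance and conclusion

On boxes, $G(\eta_n)\to G(\eta)$ strongly and $R(\eta_n)\rightharpoonup R(\eta)$ weakly in $L^2$. The boxes exhaust $\{J(\cdot,\eta)>0\}$. Multiply (3.2) and the conservation of total energy by a non-negative function of time, and integrate. Weak lower semicontinuity, (2.5) and Fatou's lemma give (1.5). Thus $(u,\theta,\eta)$ is a global weak solution.

The set of times $t>0$ with $\Sigma(t)\cap\mathcal S(t)=\emptyset$ is open. On each compact subinterval of it, all parts of the total energy converge in $L^1$:

- the heat, by Lemma 4.1;
- the two kinetic energies, by Proposition 4.4;
- the Koiter energy, by (2.2), (4.1) and Lemma 5.1.

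The total energy of the approximations is constant and tends to $\mathbb E_{\rm tot}^0$. This proves (b). Part (a) is Proposition 4.3, and parts (c) and (d) are proved below. ∎

## 6. Appendix

### 6.1. Proof of Theorem 1.5(c)

Take a box as in (5.3), and let $0<\sigma<\frac12$. After flattening, $u$ belongs to $L^2(W^{1,q})$ for all $q<2$. Its trace lies in $L^2(W^{1-1/q,q})$, which embeds into $L^2(W^{\sigma,2})$ for $q$ close to $2$. Hence $\partial_t\eta\in L^2(W^{\sigma,2}(\mathsf B))$.

For small $e\in\mathbb R^2$ put $S_ew=|e|^{-\sigma}(w(\cdot+e)-w)$. In (5.3) choose
$$f=\alpha\chi\,S_{-e}S_e(\chi\eta),\qquad0\le\alpha\in C_c^1(\mathsf T),\quad\chi\in C_c^\infty(\mathsf B).$$
The following bounds are uniform in $e$.

- $f$ is bounded in $L^\infty(W^{2-2\sigma,2})$, and hence in $L^\infty(W^{1,p})$ for some $p>2$.
- $\partial_tf$ is bounded in $L^2(W^{-\sigma,2})$.

Moreover $\partial_t\eta/J\in L^2(W^{\sigma,2})$, and $N_l\in L^\infty(L^{q})$ for all $q<2$. By (2.6) and (5.1), all terms of $\mathcal M(Ef)$ other than $\iint M:\nabla^2\Pi f$ are therefore bounded. So this term is bounded as well. The parts in which derivatives fall on the outer factor $\chi$ or on $\varrho_1\varrho_2$ are also bounded. We are left with
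$$\iint\alpha\,S_e(\chi M):\nabla^2S_e(\chi\eta)\le C .$$

By (2.1), $\chi M=A\nabla^2(\chi\eta)+m$ with $A=J_0^{-2}J(\cdot,\eta)\mathcal A_b$. The tensor $A$ is positive definite and $\sigma$-Hölder in $y$, uniformly in $t$. The remainder $m$ lies in $L^\infty(W^{1,q})$ for all $q<2$, and hence in $L^\infty(W^{\sigma,2})$. Thus $S_e(\chi M)$ equals $A(\cdot+e)\nabla^2S_e(\chi\eta)$ plus a term bounded in $L^\infty(L^2)$. Consequently
$$\iint\alpha\,|\nabla^2S_e(\chi\eta)|^2\le C$$
uniformly in $e$. This gives $\eta\in L^2(W^{2+\sigma',2})$ locally, for every $\sigma'<\sigma$. ∎

### 6.2. Proof of Theorem 1.5(d)

By (a) there is no glass, and $\mu$ is bounded. Let $\psi$ be as in (d). On $\Gamma\times(a_-,a_+)$ write $\psi=\mathcal PW$. Then $W$ is solenoidal and $C^2$, and $W'=0$ on the graph of $\eta$.

For a field $A$ with two components, the field $\operatorname{rot}A=(\partial_sA,-\operatorname{div}_yA)$ is solenoidal. Put
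$$A_0=\int_0^sW'\,ds',\qquad a=A_0|_{s=\eta},\qquad A=A_0-a,\qquad f=W_3|_{s=\eta}=Jb .$$
Then
$$\operatorname{rot}A_0=W-(0,W_3|_{s=0}),\qquad\operatorname{div}a=W_3|_{s=0}-f,\qquad\operatorname{rot}A=W-(0,f).$$
Both $a$ and $\operatorname{div}a$ belong to $L^\infty(W^{2,2})\cap W^{1,\infty}(L^2)$.

Let $\eta_\varepsilon$ be the mollification of $\eta$ at scale $\varepsilon^{5/4}$ in $y$ and $\varepsilon^4$ in $t$. On the time support of $\psi$, and for small $\varepsilon$,
$$|\eta-\eta_\varepsilon|\le\varepsilon/2,\qquad|\nabla\eta_\varepsilon|\le C\varepsilon^{-1/8},\qquad\|\nabla\partial_t\eta_\varepsilon\|_{L^\infty(L^2)}\le C\varepsilon^{-5/4}.$$
Fix $\vartheta\in C_c^\infty(-2,2)$ with $\vartheta=1$ on $[-1,1]$. Put $\vartheta_\varepsilon=\vartheta((s-\eta_\varepsilon)/\varepsilon)$ and $V_\varepsilon=\operatorname{rot}(\vartheta_\varepsilon A)$.

If $a^\delta$ is a space-time mollification of $a$, then $\psi-\mathcal P\operatorname{rot}(\vartheta_\varepsilon(A_0-a^\delta))$ is admissible. Its flux is $W_3|_{s=0}-\operatorname{div}a^\delta$. Letting $\delta\to0$ shows that (1.3) holds for the field $\psi-\mathcal PV_\varepsilon$, with the original shell test function $b$.

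The support of $V_\varepsilon$ lies in the layer $|s-\eta|\le3\varepsilon$. In this layer,
$$|A|\le C\varepsilon^2,\qquad|W-(0,f)|+|\partial_tA|+|\nabla A|\le C\varepsilon .$$
Therefore $|V_\varepsilon|\le C\varepsilon(1+|\nabla\eta_\varepsilon|)$, and
$$\begin{aligned}|\nabla V_\varepsilon|&\le C\big(1+|\nabla\eta|+|\nabla\eta_\varepsilon|^2+\varepsilon|\nabla^2\eta_\varepsilon|\big),\\|\partial_tV_\varepsilon|&\le C\big(|\partial_t\eta|+(1+|\partial_t\eta_\varepsilon|)(1+|\nabla\eta_\varepsilon|)+\varepsilon|\nabla\partial_t\eta_\varepsilon|\big).\end{aligned}$$
Integrating over the layer gives
$$\|V_\varepsilon\|_{L^\infty(W^{1,2})}+\|\partial_tV_\varepsilon\|_{L^\infty(L^2)}\le C\varepsilon^{1/4}.$$
Letting $\varepsilon\to0$ proves (1.3) for $\psi$. ∎
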